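# Relativistic stars in $f(Q)$-gravity: Globally regular static and rotating solutions for any equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study relativistic stars in symmetric teleparallel $f(Q)$ gravity without assuming spherical symmetry. We find a family of stationary flat connections for which prescribing the nonmetricity scalar is a linear Poisson problem. It follows that every regular static or rotating star of General Relativity, with any equation of state, solves exactly the metric and connection equations of every theory with $f(0)=0$ and $f_Q(0)=1$. The connection is regular at the center and across the surface. Conversely, every asymptotically flat solution in this family with $f_Q>0$ obeys Einstein's equations. A virial identity shows that rapidly decaying connections cannot give constant $Q$ for stars with positive pressure. In the absence of an ergoregion, and for perturbations of $Q$ that vanish at infinity, the oscillation modes and tidal response are also those of General Relativity. For the power-law model $f(Q)=Q+bQ^\nu$ we give a complete causal perfect-fluid star in elementary functions.

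## I. Introduction

In symmetric teleparallel gravity, the gravitational field consists of a metric and a flat, torsion-free connection. The action linear in the nonmetricity scalar $Q$ reproduces General Relativity (GR). In the nonlinear $f(Q)$ theories the connection has a field equation of its own [1,2]. A stellar model must therefore supply both fields, and both must be regular throughout the star and its exterior.

The stationary, spherically symmetric flat connections were classified in [3,4]. Dimakis, Giacomini, Paliathanasis and Panotopoulos [5] pointed out that many stellar models in the literature ignore the connection equation. They gave a connection that satisfies it for any $f$ and any static spherical metric, and used it to build an exact anisotropic star in the power-law theory. Their interior comes from a metric ansatz. It is joined to a Schwarzschild–de Sitter exterior whose cosmological constant is fixed by the star itself. They left open the inclusion of an equation of state and of rotation.

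Heisenberg and Pastor-Marcos [6] formulated the spherical problem as a boundary value problem and analyzed its series solutions. Otoniel, Souza, Rebouças and Pretel [7] obtained a first integral of the connection equation in the quadratic model. Within their ansatz, an analytic center selects the connection of [5], and they used this branch to constrain the coupling with white dwarf data. We know of no rotating star for which the connection equation has been solved exactly.

It is well known that the field equations reduce to Einstein's when $Q$ is constant [4,5]. Neutron stars on this branch are the subject of [8], whose text we have not been able to consult. The reduction presupposes that the metric admits a regular flat connection with constant $Q$. This is a nonlinear problem, and within the ansatz of [7] it has no solution at an analytic center with positive density and pressure.

In this work we solve that problem. We construct a connection that satisfies its field equation for any $f$ on any regular stationary stellar metric, static or rotating. This removes the restriction to spherical symmetry in [5], and it yields complete stars for arbitrary equations of state. We also prove a converse, show why the connection cannot decay in the usual way, and determine the linear modes of the metric and matter.

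Two ingredients have precedents. Affine coordinates exponential in time occur for spherical connections in [9]. The strategy of making the teleparallel scalar constant was used for the Schwarzschild and Kerr metrics in $f(T)$ gravity [10].

The paper is organized as follows. Section II fixes conventions and puts the connection equation in a convenient form. Section III contains the general results. Section IV treats the power-law model, and Section V gives our conclusions.

## II. Symmetric teleparallel gravity and modifications

We use the signature $(-+++)$. The connection $\Gamma$, with covariant derivative $\nabla$, is flat and symmetric. A ring marks Levi-Civita quantities, and $\Box$ is the Levi-Civita wave operator. With $Q_{\alpha\mu\nu}=\nabla_\alpha g_{\mu\nu}$ and $L^\alpha{}_{\mu\nu}=\mathring\Gamma^\alpha{}_{\mu\nu}-\Gamma^\alpha{}_{\mu\nu}$, the nonmetricity scalar is

$$
Q=g^{\mu\nu}\left(L^\alpha{}_{\beta\mu}L^\beta{}_{\nu\alpha}-L^\alpha{}_{\beta\alpha}L^\beta{}_{\mu\nu}\right)=Q_{\alpha\mu\nu}P^{\alpha\mu\nu},\qquad P^{\alpha\mu\nu}=\frac12\frac{\partial Q}{\partial Q_{\alpha\mu\nu}} . \tag{1}
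$$

The sign agrees with the explicit spherical formulas of [5,7]. Contracting the flatness condition twice gives

$$
Q=\mathring R-\mathring\nabla_\alpha W^\alpha,\qquad W^\alpha=g^{\mu\nu}L^\alpha{}_{\mu\nu}-g^{\alpha\mu}L^\beta{}_{\beta\mu}. \tag{2}
$$

### A. $f(Q)$-theory

The action is $\frac1{2\kappa}\int\sqrt{-g}\,f(Q)\,d^4x+S_m$, where $f$ is of class $C^2$ and matter couples only to the metric. The metric equation is [4,11]

$$
f_QG_{\mu\nu}+\tfrac12\left(Qf_Q-f\right)g_{\mu\nu}+2P^\lambda{}_{\mu\nu}\,\partial_\lambda f_Q=\kappa T_{\mu\nu}. \tag{3}
$$

The variations that keep the connection flat and symmetric are $\delta\Gamma^\alpha{}_{\mu\nu}=\nabla_\mu\nabla_\nu X^\alpha$. Put $\mathfrak g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$. Then (2) gives

$$
\sqrt{-g}\,\delta Q=\partial_\alpha\left(\mathfrak g^{\mu\nu}\nabla_\mu\nabla_\nu X^\alpha-\mathfrak g^{\alpha\mu}\nabla_\mu\nabla_\beta X^\beta\right).
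$$

We multiply by a scalar $\psi$ and integrate by parts, with $X$ of compact support. Since the derivatives $\nabla_\mu$ commute,

$$
\int\sqrt{-g}\,\psi\,\delta Q\,d^4x=-\int X^\alpha\,\mathcal D_\alpha\psi\,d^4x, \tag{4}
$$

where

$$
\mathcal D_\alpha\psi=\nabla_\mu J^\mu{}_\alpha,\qquad J^\mu{}_\alpha=(\nabla_\nu\mathfrak g^{\mu\nu})\,\partial_\alpha\psi-(\nabla_\alpha\mathfrak g^{\mu\nu})\,\partial_\nu\psi . \tag{5}
$$

The connection equation is $\mathcal D_\alpha f_Q=0$. Because $\delta Q=-4P^{\mu\nu}{}_\alpha\delta\Gamma^\alpha{}_{\mu\nu}$, it is the same as the usual equation $\nabla_\mu\nabla_\nu(\sqrt{-g}f_QP^{\mu\nu}{}_\alpha)=0$. At a stellar surface the fields need not be smooth. We take $f_Q$ and its perturbations to be locally Lipschitz, and read the divergence in (5) in the sense of distributions.

Suppose that $Q$ equals a constant $q$ with $f_Q(q)\neq0$. Then $J^\mu{}_\alpha$ vanishes for $\psi=f_Q$, so the connection equation holds. Equation (3) becomes

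$$
G_{\mu\nu}+\Lambda_{\rm eff}\,g_{\mu\nu}=\kappa_{\rm eff}T_{\mu\nu},\qquad \Lambda_{\rm eff}=\frac12\left(q-\frac{f(q)}{f_Q(q)}\right),\qquad\kappa_{\rm eff}=\frac{\kappa}{f_Q(q)} . \tag{6}
$$

## III. Stationary spacetimes

### A. Relativistic stars within General Relativity

Let $\Sigma$ be $\mathbb R^3$ or an open ball centered at the origin, with Cartesian coordinates $x^i$ and $r=|x|$. By a *stellar metric* we mean a $t$-independent Lorentzian metric on $\mathbb R\times\Sigma$, locally of class $C^{1,1}$, of one of two types.

**(a)** The Killing field $\partial_t$ is timelike everywhere. No spatial symmetry is assumed.

**(b)** The metric is invariant under $\Phi=x^1\partial_2-x^2\partial_1$ and has the form

$$
ds^2=-N^2dt^2+\bar g_{ij}\,(dx^i-\omega\Phi^idt)(dx^j-\omega\Phi^jdt), \tag{7}
$$

with $N>0$ and $\bar g$ Riemannian.

Type (a) contains the regular solutions of the Tolman–Oppenheimer–Volkoff equations. Type (b) contains the standard rigidly or differentially rotating stars [12], including those with ergoregions. Existence theorems in GR are given in [13]. The class $C^{1,1}$ allows the density to jump at the surface.

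Set $a^{ij}=\sqrt{-g}\,g^{ij}$ for type (a), and $a^{ij}=\sqrt{-g}\,\bar g^{ij}$ for type (b). This matrix is positive definite. For type (a), the reason is that the covectors $dx^i$ annihilate a timelike vector. For type (b), we have $g^{ij}=\bar g^{ij}-\omega^2N^{-2}\Phi^i\Phi^j$. Hence

$$
\sqrt{-g}\,\Box u=\partial_i(a^{ij}\partial_ju) \tag{8}
$$

for every $u(x)$, provided that $u$ is axisymmetric for type (b).

We call a stellar metric *asymptotically flat* if $\Sigma=\mathbb R^3$, the metric is smooth at large $r$, and

$$
\partial^n(g_{\mu\nu}-\eta_{\mu\nu})=O(r^{-1-n}),\qquad\partial^ng_{ti}=O(r^{-2-n}),\qquad n\geq0 . \tag{9}
$$

This is the usual behavior of an isolated stationary body in its rest frame. In this case $a^{ij}$ is uniformly elliptic on $\mathbb R^3$.

### B. Exact solutions within $f(Q)$ gravity

Choose a constant $k\neq0$ and a function $h(x)$, axisymmetric for type (b). Define

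$$
\Gamma^\alpha{}_{\mu\nu}=\delta^\alpha_t\left(\partial_\mu\partial_\nu\tau+k\,\partial_\mu\tau\,\partial_\nu\tau\right),\qquad\tau=t+h(x). \tag{10}
$$

This connection vanishes in the coordinates $(e^{k\tau},x^i)$, so it is flat and symmetric. Its components (10) do not depend on $t$, so it is stationary.

Let $\hat Q$ and $\hat W^\alpha$ be the quantities (1) and (2) for the connection that vanishes in the coordinates $(t,x^i)$. Thus $\hat Q$ is a known quadratic expression in the Christoffel symbols. Since $\Gamma^\beta{}_{\beta\mu}=k\,\partial_\mu\tau$, we have

$$
W^\alpha=\hat W^\alpha-\delta^\alpha_t\,g^{\mu\nu}\Gamma^t{}_{\mu\nu}+k\,g^{\alpha\mu}\partial_\mu\tau .
$$

The middle term contains all the nonlinearity in $h$. It is a $t$-independent multiple of the Killing field $\partial_t$, so its divergence is zero. Equation (2) therefore gives the exact identity

$$
\boxed{\,Q=\hat Q-k\,\Box\tau\,} \tag{11}
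$$

Both sides involve at most one derivative of $g$ and two of $h$. The identity thus extends from smooth fields to $g\in C^1$ and $h\in C^2$.

By (8), the condition $Q=q$ is now a linear elliptic equation,

$$
\partial_i(a^{ij}\partial_jh)=F,\qquad F=\frac{\sqrt{-g}}{k}\,(\hat Q-q)-\partial_i\left(\sqrt{-g}\,g^{it}\right). \tag{12}
$$

To solve it globally we use a form of the Lax–Malgrange theorem [14]. We include the classical argument because our coefficients have limited regularity.

**Lemma.** *Let $\mathcal Lu=\partial_i(a^{ij}\partial_ju)+v^i\partial_iu+cu$, with $a^{ij}$ as above, $v^i$ locally Lipschitz and $c$ locally bounded. The coefficients $v^i$ and $c$ may be complex. For every $F\in L^2_{\rm loc}(\Sigma)$ there is $u\in H^2_{\rm loc}(\Sigma)$ with $\mathcal Lu=F$.*

*Proof.* We use two standard facts about the adjoint. If $w$ and $\mathcal L^*w$ are locally square integrable, then $w\in H^2_{\rm loc}$. If $\mathcal L^*w=0$ on a connected open set and $w$ vanishes on a nonempty open subset, then $w=0$ on the whole set [15].

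Exhaust $\Sigma$ by concentric balls $B_1\Subset B_2\Subset\cdots$, and write $\mathcal L_n$ for $\mathcal L:H^2(B_n)\to L^2(B_n)$. Its range is closed, because the Dirichlet problem is Fredholm [16]. A function orthogonal to the range, extended by zero, solves $\mathcal L^*w=0$ in $\Sigma$ and therefore vanishes. So $\mathcal L_n$ is onto.

Next, let $y\in L^2(B_n)$, extended by zero, be orthogonal to $\ker\mathcal L_{n+1}$. Since $\mathcal L_{n+1}$ is onto, there is $w\in L^2(B_{n+1})$ with $(y,u)=(w,\mathcal Lu)$ for all $u\in H^2(B_{n+1})$. Extended by zero, $w$ solves $\mathcal L^*w=y$ in $\Sigma$. It vanishes outside $B_n$ by unique continuation, so $w\in H_0^2(B_n)$. Integration by parts shows that $y$ is orthogonal to $\ker\mathcal L_n$. Hence $\ker\mathcal L_{n+1}$ is dense in $\ker\mathcal L_n$ in the norm of $L^2(B_n)$.

We can therefore choose solutions of $\mathcal L_nu_n=F$ successively, with $\|u_{n+1}-u_n\|_{L^2(B_n)}\leq2^{-n}$. By interior estimates they converge in $H^2_{\rm loc}$ to a solution. ∎

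Apply the Lemma to (12) and take the real part. The source is locally Lipschitz, so Schauder theory gives $h\in C^{2,\alpha}_{\rm loc}$ for every $\alpha<1$, with $h$ smooth wherever $g$ is smooth [16]. For type (b), average $h$ over the axial rotations. This preserves (12) and makes (8) applicable.

Finally, the equation $k\Box(t+h)=\hat Q-q$ is invariant under the compact group of orthogonal maps of $x$ that preserve $g$. We may average $h$ over that group too. We have proved the following.

**Theorem 1.** *For every stellar metric, every $q\in\mathbb R$ and every $k\neq0$, there is a connection (10) with $Q\equiv q$ on all of $\mathbb R\times\Sigma$. It is continuous everywhere and smooth wherever the metric is smooth. It is invariant under time translations and under the spatial rotations and reflections that preserve the metric. It satisfies the connection equation for every $f$.*

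*If $f_Q(q)\neq0$ and the metric and matter satisfy (6), then all the $f(Q)$ field equations hold. In particular, taking $q=0$, every GR star with a stellar metric is an exact solution of every theory with $f(0)=0$ and $f_Q(0)=1$.*

No assumption was made about the matter. The connection is obtained in the interior and the exterior at once, and there is no surface layer.

The family (10) also admits a converse. Use $(\tau,x^i)$ as coordinates, with the index $0$ and a dot referring to $\tau$. The only nonzero connection coefficient is then $\Gamma^0{}_{00}=k$, and $\mathfrak g^{ij}$ is unchanged. We have

$$
\nabla_0\mathfrak g^{00}=k\mathfrak g^{00},\qquad\nabla_0\mathfrak g^{0i}=0,\qquad\nabla_0\mathfrak g^{ij}=-k\mathfrak g^{ij},\qquad\nabla_l\mathfrak g^{\mu\nu}=\partial_l\mathfrak g^{\mu\nu},
$$

and $\nabla_\mu J^\mu{}_\alpha=\partial_\mu J^\mu{}_\alpha-k\delta^0_\alpha J^0{}_0$. Put $z^\mu=\partial_j\mathfrak g^{\mu j}$, so that $z^0=\sqrt{-g}\,\Box\tau$. Then (5) reads

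$$
\mathcal D_0\psi=k\,\partial_i(\mathfrak g^{ij}\partial_j\psi)+\partial_i(z^i\dot\psi)+z^0(\ddot\psi-k\dot\psi), \tag{13}
$$

$$
\mathcal D_l\psi=(k\mathfrak g^{00}+z^0)\,\partial_l\dot\psi-(\partial_l\mathfrak g^{0\nu})\,\partial_\nu\dot\psi+\partial_i\left[z^i\partial_l\psi-(\partial_l\mathfrak g^{i\nu})\,\partial_\nu\psi\right]. \tag{14}
$$

For a stationary solution, (13) gives $\partial_i(a^{ij}\partial_jf_Q)=0$. By Moser's Harnack inequality, a positive solution of a uniformly elliptic equation of this form on $\mathbb R^3$ is constant [17]. If $f_Q$ is constant, then $f$ is affine on the interval of values taken by $Q$, so $Qf_Q-f$ is constant as well. This proves the converse.

**Theorem 2.** *Let an asymptotically flat stellar metric and a connection (10), with $k\neq0$ and $h\in C^2$, solve the $f(Q)$ field equations with $f_Q>0$. Then $f_Q$ is constant and the metric satisfies Einstein's equations (6), where $q$ is any value taken by $Q$.*

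No condition on $h$ at infinity is needed here.

### C. Exterior solution

Let the metric be asymptotically flat and take $q=0$. By (9), $\hat Q=O(r^{-4})$ and $\partial^nF=O(r^{-3-n})$. The fundamental solution of a uniformly elliptic divergence-form operator on $\mathbb R^3$ is bounded in modulus by $C|x-y|^{-1}$ [18]. Integrating it against $F$ gives a solution of (12) with $h=O(r^{-1}\ln r)$.

By the maximum principle, this is the only solution that tends to zero. In particular it is axisymmetric for type (b). Schauder estimates on balls of radius $r/2$ then give

$$
\partial^nh=O(r^{-1-n}\ln r),\qquad\Gamma^\alpha{}_{\mu\nu}=k\,\delta^\alpha_t\delta^t_\mu\delta^t_\nu+O(r^{-2}\ln r). \tag{15}
$$

The star thus approaches a homogeneous and isotropic Minkowski vacuum with $Q=0$ and $Q_{ttt}=2k$. The constant $k$ can be arbitrarily small.

It is natural to ask whether some other connection achieves constant $Q$ while decaying like the Christoffel symbols. Suppose that $G_{\mu\nu}=\kappa_{\rm eff}T_{\mu\nu}$ has compact spatial support. Let $\Gamma$ now be *any* continuous, $t$-independent, flat symmetric connection, smooth at large $r$, with

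$$
\Gamma^\alpha{}_{\mu\nu}=O(r^{-3/2-\epsilon}),\qquad\epsilon>0 . \tag{16}
$$

Write $\Gamma_\mu$ for the matrix $(\Gamma^\alpha{}_{\mu\beta})$. Flatness gives $\partial_i\Gamma_t=[\Gamma_t,\Gamma_i]$. The bound (16) is integrable along rays and $\Gamma_t\to0$, so Gronwall's inequality forces $\Gamma_t=0$ at large $r$. Summing over repeated spatial indices, we then have

$$
\sqrt{-g}\,W^i=(\partial_jg_{ij}-\partial_ig_{jj})+\partial_ig_{tt}-(\Gamma^i{}_{jj}-\Gamma^j{}_{ji})+O(r^{-5/2}). \tag{17}
$$

The flux of the first bracket through the sphere at infinity is $16\pi$ times the ADM mass. The flux of $\partial_ig_{tt}$ is $-8\pi$ times the Komar mass. For an asymptotically flat stationary metric that is vacuum near infinity, the two masses coincide [19]. We call their value $M$, measured in units of length.

For the last bracket, introduce the one-forms $\Gamma^\alpha{}_\beta=\Gamma^\alpha{}_{\beta m}dx^m$. Stokes' theorem on a sphere of radius $r$, followed by flatness, gives

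$$
\oint(\Gamma^i{}_{jj}-\Gamma^j{}_{ji})\,dS_i=\oint\epsilon_{ijl}\,\Gamma^i{}_j\wedge dx^l=\oint\epsilon_{ijl}\,x^l\,d\Gamma^i{}_j=-\oint\epsilon_{ijl}\,x^l\,\Gamma^i{}_\alpha\wedge\Gamma^\alpha{}_j=O(r^{-2\epsilon}).
$$

The total flux of (17) is therefore $8\pi M$. Now integrate (2) over $\mathbb R^3$, and use the Komar formula $\int\sqrt{-g}\,\mathring R^t{}_t\,d^3x=-4\pi M$ together with $\mathring R+2\mathring R^t{}_t=-2G^i{}_i$. This gives the following result.

**Theorem 3.** *Under the assumptions above, including (16),*

$$
\int\sqrt{-g}\,Q\,d^3x=-2\kappa_{\rm eff}\int\sqrt{-g}\,T^i{}_i\,d^3x . \tag{18}
$$

*Since $Q\to0$ at infinity, $Q$ cannot be constant when the right-hand side is nonzero.*

For $\Gamma=0$, (18) is a form of the relativistic virial theorem (cf. [20]). What matters here is that no connection obeying (16) can change the integral. For a static perfect fluid $T^i{}_i=3p$, so positive pressure excludes all such connections, spherically symmetric or not. The connection (10) avoids the obstruction because the flux of $k\,\partial_ih$ balances the pressure integral.

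### D. Linear perturbations

Consider a solution of Theorem 1 that is asymptotically flat and of type (a), with $q=0$ and $h\to0$. Perturb the metric, the matter and the connection, with time dependence $e^{\sigma t}$, $\sigma\in\mathbb C$. The only boundary condition we impose is that $\delta Q\to0$ as $r\to\infty$ at fixed $t$. The metric perturbation may thus contain outgoing waves or a growing tidal field.

The operator (5) annihilates constants for every metric and connection. The linearized connection equation is therefore $\mathcal D_\alpha(\delta f_Q)=0$, with the background operator. Write $\delta f_Q=e^{\sigma\tau}u(x)$, so that $u\to0$. Equation (13) becomes the elliptic equation

$$
k\,\partial_i(\mathfrak g^{ij}\partial_ju)+\sigma\,\partial_i(z^iu)+\sigma(\sigma-k)z^0u=0 . \tag{19}
$$

If $\sigma=0$, the maximum principle gives $u=0$.

Let $\sigma\neq0$, and put $m(r)=\sup_{|x|\geq r}|u|$. We have $z^i=O(r^{-2})$ and $z^0=\sqrt{-g}\,\hat Q/k=O(r^{-4})$, with corresponding bounds on their derivatives. Rescaled Schauder estimates for (19) give, at large $r$,

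$$
r|\partial u|+r^2|\partial^2u|\leq C\,m(r/2).
$$

Equation (14) contains the term $k\sigma\mathfrak g^{00}\partial_lu$, where $\mathfrak g^{00}\to-1$. By (9) and (15), every other term has a coefficient of order $r^{-2}$ or smaller. Hence $|\partial u|\leq Cr^{-2}m(r/2)$. Integrating inward from infinity yields

$$
m(r)\leq C\,r^{-1}m(r/2).
$$

By iteration, $u$ and its first two derivatives decay faster than any power of $r$.

Now apply the Kelvin transformation $y=x/r^2$, $\tilde u=ru$. By (9), equation (19) implies, near $y=0$,

$$
\left|\tilde a^{ij}\partial_i\partial_j\tilde u\right|\leq C\left(|\partial\tilde u|+|y|^{-1}|\tilde u|\right),
$$

where $\tilde a^{ij}=\delta^{ij}+O(|y|)$ is real and Lipschitz. A solution of such an inequality that vanishes to infinite order at $y=0$ vanishes near that point [15, Theorem 17.2.6]. So $u=0$ at large $r$, and unique continuation for (19) gives $u=0$ everywhere.

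Thus $\delta f_Q=0$, and also $\delta(Qf_Q-f)=q\,\delta f_Q=0$. The linearization of (3) is then exactly the linearized Einstein equation.

Conversely, take a mode of the linearized Einstein–matter equations with locally Lipschitz $\delta g$. Perturb the connection with $X=e^{\sigma\tau}\zeta(x)\,\partial_\tau$. By (4) and (13), this changes $\sqrt{-g}\,Q$ by

$$
-e^{\sigma\tau}\left[k\,\partial_i(\mathfrak g^{ij}\partial_j\zeta)+\sigma z^i\partial_i\zeta+\sigma(\sigma+k)z^0\zeta\right].
$$

The Lemma provides a $\zeta$ for which this cancels the change in $Q$ caused by $\delta g$. Then $\delta Q=0$, and all the linearized $f(Q)$ equations hold.

**Theorem 4.** *On these backgrounds, the metric and matter parts of the $f(Q)$ modes with $\delta Q\to0$ at infinity are exactly the modes of GR with coupling $\kappa_{\rm eff}$.*

With this boundary condition, the oscillation frequencies, the mode stability of the metric and matter, and the tidal Love numbers agree with GR. We assert no decay for $\delta\Gamma$ itself.

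## IV. The model under consideration

We now take

$$
f(Q)=Q+b\,Q^\nu,\qquad\nu\geq2, \tag{20}
$$

where $Q^\nu$ means $|Q|^\nu$ for noninteger $\nu$. We first give the spherical solution explicitly and then discuss its physical content.

### A. The exact interior solution

For $ds^2=-e^Adt^2+e^Bdr^2+r^2d\Omega^2$ one has $\hat Q=(e^{-B}-1)(A'+B')/r$ [5]. With $h=h(r)$, the connection (10) consists of the Euclidean connection in spherical coordinates together with

$$
\Gamma^t{}_{tt}=k,\qquad\Gamma^t{}_{tr}=kh',\qquad\Gamma^t{}_{rr}=h''+kh'^2,\qquad\Gamma^t{}_{\theta\theta}=rh',\qquad\Gamma^t{}_{\phi\phi}=rh'\sin^2\theta .
$$

In the notation of [5], this is the member $c_1=0$, $c_2=k$, $\gamma_2=r$, $\gamma_1=-rh'$ of the second family. Equation (12) integrates to

$$
\gamma_1=\frac{e^{(B-A)/2}}{k\,r}\,I(r),\qquad I(r)=\int_0^rs^2e^{(A+B)/2}\,(q-\hat Q)\,ds . \tag{21}
$$

At a smooth center, $A$ and $B$ are smooth functions of $r^2$ with $B(0)=0$. Then $I/r^3$ and $h$ are smooth functions of $r^2$ as well.

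Formula (21) contains no reference to $f$. So, contrary to a remark in [5], the choice $\gamma_2=re^{-B/2}$ is not the only one that solves the connection equation for every theory.

Take $q=0$, so that $\Lambda_{\rm eff}=0$ and $\kappa_{\rm eff}=\kappa$. For a perfect fluid, Einstein's equations give

$$
\kappa p=\frac{e^{-B}(1+rA')-1}{r^2},\qquad\kappa(\rho+p)=\frac{e^{-B}(A'+B')}{r},\qquad p'=-\frac{A'}2(\rho+p).
$$

Together they imply $\left(\kappa p\,r^3e^{(A+B)/2}\right)'=r^2e^{(A+B)/2}\left(3\kappa p+\hat Q/2\right)$. Hence, for any equation of state,

$$
I(r)=6\kappa\int_0^rp\,s^2e^{(A+B)/2}ds-2\kappa\,p\,r^3e^{(A+B)/2}. \tag{22}
$$

The integral is elementary for Buchdahl's equation of state $\rho=12\sqrt{p_*p}-5p$. Let $\mathcal R$ be the stellar radius, and put

$$
\beta=\frac M{\mathcal R},\qquad\ell=\frac{\mathcal R}{\pi(1-\beta)},\qquad U=\beta\,\frac{\sin\chi}{\chi},\qquad0\leq\chi\leq\pi .
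$$

With $\kappa p_*=1/[36\ell^2(1-2\beta)]$, Buchdahl's GR solution [21] is

$$
r=\ell\chi(1-\beta+U),\qquad\kappa p=\frac{\beta^2\sin^2\chi}{(1-2\beta)\,r^2},
$$

$$
e^A=(1-2\beta)\,\frac{1-\beta-U}{1-\beta+U},\qquad e^{(A+B)/2}=\frac{1-2\beta}{1-\beta+\beta\cos\chi}. \tag{23}
$$

Since $e^{(A+B)/2}dr=\ell(1-2\beta)\,d\chi$, equation (22) gives

$$
I=3\ell\beta^2(\chi-\sin\chi\cos\chi)-\frac{2\beta^2r\sin^2\chi}{1-\beta+\beta\cos\chi}. \tag{24}
$$

Outside the star the metric is Schwarzschild and $\hat Q=0$. So $I$ keeps its surface value $3M^2/(\mathcal R-M)$, and

$$
\gamma_1=\frac{3M^2}{k\,(\mathcal R-M)(r-2M)},\qquad r\geq\mathcal R . \tag{25}
$$

Both $\rho$ and $p$ vanish at the surface. Therefore $A'$, $B'$, $I'$ and all connection coefficients are continuous there. Equations (21) and (23)–(25) form a complete, asymptotically flat, isotropic star of the theory (20), for every $b$ and $\nu$.

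### B. Physical relevance of the solution

For the star (23), the sound speed, the ratio of density to pressure and the adiabatic index are

$$
c_s^2=\frac{U}{1-\beta-4U},\qquad\frac\rho p=\frac{2(1-\beta)-3U}{U},\qquad c_s^2\left(1+\frac\rho p\right)=\frac{2(1-\beta-U)}{1-\beta-4U}.
$$

Let $0<\beta\leq1/6$. Since $0\leq U\leq\beta$, we have $0\leq c_s^2\leq1$ and $\rho\geq7p\geq0$, and the adiabatic index is at least $2$. The fluid is causal and obeys the standard energy conditions. Theorem 4 applies to this star.

For $q=0$, the mass–radius curves, maximum masses and rotating sequences of any equation of state are independent of $b$ and $\nu$. These observables cannot bound $b$ unless connections with $k\neq0$ are excluded by a further hypothesis. The constraints of [7] are conditional on such a hypothesis, since their ansatz has $\Gamma^t{}_{tt}=0$.

For $q>0$ the nonlinear term enters through

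$$
\Lambda_{\rm eff}=\frac{(\nu-1)\,b\,q^\nu}{2(1+\nu bq^{\nu-1})},\qquad\kappa_{\rm eff}=\frac{\kappa}{1+\nu bq^{\nu-1}} . \tag{26}
$$

Here $q$ is a free constant, whereas in [5] it is fixed by the surface value of the interior nonmetricity. Stars of different masses can therefore share one cosmological constant.

Take $b>0$. The exterior has $e^A=e^{-B}=1-2M/r-\Lambda_{\rm eff}r^2/3$ and $I(r)=I(\mathcal R)+q(r^3-\mathcal R^3)/3$. In terms of the retarded time $t_-=t-\int e^{-A}dr$,

$$
\tau=t_-+\tilde h(r),\qquad\tilde h'=e^{-A}\left(1-\frac{I(r)}{kr^2}\right).
$$

Let $r_c$ be the cosmological horizon, a simple zero of $e^A$. If $B\geq0$ and the null energy condition holds, then $\hat Q\leq0$ and $I(r_c)>0$. The choice $k=I(r_c)/r_c^2$ makes $\tilde h$ analytic at $r_c$. The connection has the form (10) in the chart $(t_-,x^i)$, so it extends through the future cosmological horizon together with the metric.

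## V. Conclusions

On a stationary spacetime, the connections (10) turn the condition of constant nonmetricity scalar into a linear Poisson equation. This gives a solution of the connection equation for every $f$ without spherical symmetry. It also gives globally regular static and rotating stars for every equation of state for which they exist in GR. These are the two extensions left open in [5].

Unlike the interior found in [5], our metrics satisfy Einstein's equations with the effective constants (6). Theorem 2 shows that this is unavoidable for asymptotically flat stars with $f_Q>0$ in the family (10). The connection is not invariant under time reversal, and its nonmetricity tensor does not vanish at infinity. Theorem 3 shows that some departure from the usual decay is necessary for constant $Q$.

Theorem 4 concerns linear modes of the metric and matter only. Perturbations of the connection that leave $Q$ unchanged are not determined at linear order, as one expects from the strong coupling found in $f(Q)$ cosmology [22]. We make no claim about nonlinear stability. The existence of regular rotating stars with nonconstant $f_Q$, for connections outside the family (10), remains open.
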